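\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}
\title{A Short Proof of Phase Transition and Correlation Decay\\ in the Stavskaya Coupled Map Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Maere showed that a lattice of expanding interval maps, coupled so as to imitate Stavskaya's automaton, has a second SRB measure, which attracts a large class of initial states exponentially fast. We give a short proof under the same hypotheses and for the same initial states. Each site is driven by the sign of its right neighbour, so the sites can be integrated out one at a time. The Peierls bounds then follow from the Lasota--Yorke inequality for a single interval map.
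\end{abstract}

\section{Introduction}

A lattice of mixing, piecewise expanding interval maps has a single SRB measure when the coupling is weak \cite{KL}. At strong coupling several such measures may coexist, and this has been proved by comparison with probabilistic cellular automata. Gielis and MacKay \cite{GM} built lattices that are isomorphic to such automata. Bardet and Keller \cite{BK} treated a linear coupling, for which no such isomorphism is available, by bounding the probability that Toom's rule is violated at prescribed points of space-time.

De Maere \cite{dM} considered general local maps with a coupling modelled on Stavskaya's automaton. He obtained a second phase, and also exponential convergence to it from initial measures that need not be products. His proof carries bounds on mixed derivatives of all orders through the dynamics. This requires Lasota--Yorke inequalities for these derivatives, a second set of such inequalities for measures restricted to error events, and several regularization lemmas. It also requires an exact cluster expansion, which is then interleaved with a decoupling expansion. The method was adapted to Toom automata in \cite{dMP}. We know of no other proof for the map lattice.

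In this article we prove the results of \cite{dM} without these tools. Three observations replace them.
\begin{enumerate}
\item Given the sites to its right, a site evolves under a sequence of interval maps. A one-dimensional estimate that is uniform in this sequence can therefore be multiplied over the sites, from left to right, by Fubini's theorem.
\item The mixed derivatives of the initial measure are needed only at time zero. They show that it is dominated by Lebesgue measure in those coordinates where errors are prescribed.
\item The operators in the decoupling expansion are differences of positive operators that reset some sites to negative values. The Peierls bound tolerates resets, so a union bound takes the place of the interleaved expansion.
\end{enumerate}

The other ingredients are borrowed. The telescoping expansion and the decoupling estimate come from Keller and Liverani \cite{KL}. Sorting the terms by their number of positive sites is de Maere's idea \cite{dM}. The contours are Toom's \cite{T} (see also \cite{G}), and attaching them to the points of a path, latest point first, follows \cite{dMP}. One-sided couplings were exploited at weak coupling by Keller and Zweim\"uller \cite{KZ}. We prove everything we use, apart from textbook facts on functions of bounded variation.

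\section{Description of the Model and Main Results}

\subsection{General setup}

Put $I=[-1,1]$, $I_-=[-1,0]$, $I_+=(0,1]$ and $X=I^{\Z}$. All measures on $X$ are finite, possibly signed, and have absolutely continuous finite-dimensional marginals. We write $|\cdot|_1$ for the total variation norm of a measure and for the $L^1$ norm of a density. A function is \emph{local} if it depends on finitely many coordinates.

For finite $\Omega\subset\Z$ let $\partial_\Omega=\prod_{p\in\Omega}\partial_p$. Let $\mathcal C^1_\Omega$ consist of the $\varphi$ such that $\partial_U\varphi$ is continuous for all $U\subseteq\Omega$. Define
\[
\Var_\Omega\mu=\sup\{\mu(\partial_\Omega\varphi):\varphi\in\mathcal C^1_\Omega,\ |\varphi|_\infty\le1\},
\qquad
\|\mu\|=\sup_p\Var_{\{p\}}\mu .
\]
By approximation, smooth local $\varphi$ give the same supremum. An \emph{SRB measure} is an invariant probability measure whose finite-dimensional marginals have bounded variation. Let $\one^+_\Lambda$ be the indicator of $\{x_p>0\text{ for all }p\in\Lambda\}$. For $\theta\ge1$, the class $\B(K,\alpha,\theta)$ of \cite{dM} consists of the measures with
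\begin{equation}\label{class}
\Var_\Omega(\one^+_\Lambda\mu)\le K\alpha^{|\Lambda|}\theta^{|\Omega|}
\qquad\text{for all finite }\Lambda,\Omega .
\end{equation}
We use the same notation for densities on $I^V$, with $V\subset\Z$ finite. Passing to a marginal preserves \eqref{class}.

Densities are extended by zero outside their domain. Thus, for $h$ on $I$, the norm $\|h\|$ is the variation of $h$ over $\mathbb R$. For any interval $J$ and any $\epsilon\ge0$,
\begin{equation}\label{bv}
|h|_1\le2|h|_\infty\le\|h\|,\qquad
\|\one_Jh\|\le\|h\|,\qquad
|h(\cdot-\epsilon)-h|_1\le\epsilon\|h\| .
\end{equation}
For a density $\nu$ on $I^V$, $\Var_\Omega\nu$ is the total variation norm of the distribution $\partial_\Omega\nu$. We have
\begin{equation}\label{slice}
\Var_{\{p\}}\nu=\int\|\nu(\cdot,y)\|\dif y,
\qquad
\Var_\Omega\bigotimes_{p\in V}h_p=\prod_{p\in\Omega}\|h_p\|\prod_{p\in V\setminus\Omega}|h_p|_1 ,
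\end{equation}
where $y$ denotes the coordinates other than $x_p$; see \cite[Section 3.11]{AFP} for the first identity. In particular $|\nu|_1\le\|\nu\|$. Finally, for each $W\subseteq V$ there is a function $g$ of $y=x_{V\setminus W}$ alone such that
\begin{equation}\label{dom}
|\nu(x_W,y)|\le g(y)\ \text{ a.e.},\qquad \int g(y)\dif y\le\Var_W\nu .
\end{equation}
For smooth, compactly supported $\nu$, take $g(y)=\int|\partial_W\nu(x_W,y)|\dif x_W$. The general case follows by mollification and Fatou's lemma.

\subsection{Assumptions on the dynamics}

For $\epsilon\in[0,1]$ and a map $\tau$ of $I$ that preserves both $I_-$ and $I_+$, define $T:X\to X$ by
\[
(Tx)_p=\begin{cases}
\tau(x_p)&\text{if }x_p>0\text{ and }x_{p+1}>0,\\
\tau(x_p)-1+\epsilon&\text{if }x_p>0\text{ and }x_{p+1}\le0,\\
\tau(x_p)+\epsilon&\text{if }x_p\le0 .
\end{cases}
\]
We also write $T$ for the push-forward of measures. The values of $\tau$ at finitely many points play no role, and points of $I_-$ are called negative.

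Let $P$ be the transfer operator of $\tau$. As in \cite{dM}, we assume that $\tau\in\mathcal T(D_0,c,\varsigma)$, which means the following.
\begin{itemize}
\item $\tau$ is monotone and uniformly $\mathcal C^2$ on each of finitely many intervals $J_i$ that partition $I$, and
\[
\kappa=\inf|\tau'|>2,\qquad \frac{2}{\kappa\min_i|J_i|}+\Big|\frac{\tau''}{(\tau')^2}\Big|_\infty\le D_0 .
\]
\item $\tau(x-1)=\tau(x)-1$ on $I_+$, and $\tau$ is mixing on $I_\pm$, with invariant densities $h^\pm$ of bounded variation. Moreover $2/\kappa<\varsigma<1$, and for $h$ supported in $I_-$,
\begin{equation}\label{mix}
\big|P^kh-\big({\textstyle\int}h\big)h^-\big|_1\le c\,\varsigma^k\|h\| .
\end{equation}
\end{itemize}
Note that $D_0\ge1$, because $\kappa|J_i|\le2$.

Let $E_\epsilon=\tau^{-1}\big((-\epsilon,0]\cup(1-\epsilon,1]\big)$ and $e=|E_\epsilon|$. Since $\tau$ has finitely many expanding branches, $e=O(\epsilon)$. The constants of \cite{dM} are $\lambda_1=4/\kappa+D_0e/2$, $D_1=4/(\kappa\min_i|J_i|)$ and
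\begin{gather*}
\alpha_0=\frac12\max\Big\{\lambda_1+\sqrt{\lambda_1^2+2D_1e},\ \frac{D_0e}{1-2/\kappa}\Big\},\\
\theta_0=\frac{2\alpha_0}{e},\qquad
K_0=\frac1{2(1-27\alpha_0)(1-3\alpha_0)} .
\end{gather*}
About $\alpha_0$ we only use that $\alpha_0\ge4/\kappa$ and that $\alpha_0\to4/\kappa$ as $\epsilon\to0$. If $e=0$, the formula does not define $\theta_0$. In that case $\theta_0$ may be any finite number above a threshold depending on $\kappa$ and $D_0$.

\subsection{Main results}

The product measure $\mu^+=\prod_ph^+(x_p)\dif x_p$ is an SRB measure for every $\epsilon$. The four statements below contain those with the same numbers in \cite{dM}.

\begin{theorem}[Existence of a phase transition]\label{thm1}
Let $\tau\in\mathcal T(D_0,c,\varsigma)$ with $\kappa>108$. There is $\epsilon_0>0$ such that, for $0\le\epsilon<\epsilon_0$, we have $\alpha_0<1/27$ and $T$ has an SRB measure $\mu^-\ne\mu^+$ in $\B(1,\alpha_0,\theta_0)$.
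\end{theorem}

The class named in \cite{dM} is $\B(K_0,3\alpha_0,\theta_0)$. As $K_0>1/2$, our bound \eqref{class} is stronger for every $\Lambda\neq\varnothing$. For $\Lambda=\varnothing$ the constant $K_0$ has to be read as $\max\{1,K_0\}$, since \eqref{class} forces $K\ge1$ for a probability measure.

\begin{theorem}[Exponential convergence to equilibrium]\label{thm2}
There are $\kappa_1$ and $\sigma<1$, depending only on $D_0,c,\varsigma$, with the following property. If $\tau\in\mathcal T(D_0,c,\varsigma)$ and $\kappa>\kappa_1$, there is $\epsilon_1\in(0,1)$ such that, for every $\epsilon\in[0,\epsilon_1]$ and $K>0$, some constant $C$ satisfies
\[
|\mu(\varphi\circ T^t)-\mu(1)\,\mu^-(\varphi)|\le C\,|\Lambda|\,\sigma^t\,|\varphi|_\infty
\]
for all $t\ge0$, all $\mu\in\B(K,3\alpha_0,\theta_0)$, all finite $\Lambda$ and all bounded measurable functions $\varphi$ of $x_\Lambda$.
\end{theorem}

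\begin{proposition}[Decay of correlations in space]\label{space}
In the setting of Theorem \ref{thm2} there is $C$ such that, for bounded measurable functions $\varphi$ of $x_\Lambda$ and $\psi$ of $x_\Omega$,
\[
|\mu^-(\varphi\psi)-\mu^-(\varphi)\mu^-(\psi)|\le C\,|\Lambda\cup\Omega|\,\sigma^{\operatorname{dist}(\Lambda,\Omega)}|\varphi|_\infty|\psi|_\infty .
\]
\end{proposition}

\begin{proposition}[Decay of correlations in time]\label{time}
In the setting of Theorem \ref{thm2}, let $\varphi$ and $\psi$ be bounded measurable functions of $x_\Lambda$, with $\psi\in\mathcal C^1_\Lambda$. Then
\[
|\mu^-(\psi\cdot\varphi\circ T^t)-\mu^-(\varphi)\mu^-(\psi)|\le C_\psi\,|\Lambda|\,\sigma^t|\varphi|_\infty .
\]
\end{proposition}

\section{Existence of a phase transition}

We work in finite volume. For finite $V\subset\Z$, let $T_V$ be the map of $I^V$ given by the same formula as $T$, with the sites outside $V$ counted as negative. If $\varphi$ depends only on $x_\Lambda$, then
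\begin{equation}\label{finite}
\varphi\circ T^t=\varphi\circ T_V^t\qquad\text{whenever }V\supseteq\Lambda+\{0,\dots,t\}.
\end{equation}

For use in Section \ref{conv} we allow \emph{resets}. Fix a finite set $\mathcal R\subset V\times\N$, and let $x(t+1)=T_V\tilde x(t)$. Here $\tilde x_p(t)$ is an independent uniform point of $I_-$ if $(p,t)\in\mathcal R$, and $\tilde x_p(t)=x_p(t)$ otherwise. Theorem \ref{thm1} needs only $\mathcal R=\varnothing$.

\subsection{Contours}

A point $(p,t)\in V\times\N$ lies in \emph{column} $p$, and is \emph{positive} if $x_p(t)>0$. A positive point is an \emph{error} if $t=0$, or if $\tilde x_p(t-1)$ and $\tilde x_{p+1}(t-1)$ are not both positive. An error at time $t\ge1$ forces $\tilde x_p(t-1)\in E_\epsilon$. Since resets produce negative values,
\begin{equation}\label{rule}
(p,t)\text{ positive and not an error}\ \Longrightarrow\ (p,t-1)\text{ and }(p+1,t-1)\text{ positive}.
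\end{equation}

A \emph{contour} rooted at $(p,t)$ is a self-avoiding walk from $(p,t)$ to $(p+1,t)$ in the quadrant $\{(q,k):q\ge p,\ k\le t\}$, with steps $(1,0)$, $(0,-1)$ and $(-1,1)$. Its \emph{marks} are the starting points of its steps $(1,0)$. The columns of the marks form an interval with left end $p$, since no other step moves to the right.

A contour with $\ell$ marks has $\ell-1$ steps of each of the other two kinds. Hence its marks have times in $(t-\ell,t]$, and there are at most $3^{3\ell-2}$ such contours with a given root.

A \emph{family} $F$ over a finite set $S$ consists of contours rooted at distinct points of $S$, no two of which share a mark. Let $A(F)$ be the set of all its marks. Each point of $S$ carries one contour or none, so for $0\le z<1/27$,
\begin{equation}\label{count}
\sum_Fz^{|A(F)|}\le Z(z)^{|S|},\qquad
Z(z)=1+\sum_{\ell\ge1}3^{3\ell-2}z^\ell=1+\frac{3z}{1-27z}.
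\end{equation}
The next lemma uses only \eqref{rule}.

\begin{lemma}\label{contour}
Let $S$ be a finite set of positive points.
\begin{enumerate}
\item[(a)] If these points all have the same time, there is a family over $S$ whose marks are errors and meet at least $|S|$ columns.
\item[(b)] If they have distinct times, there is a family over $S$ whose marks are errors and number at least $|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show, by induction on $t$, that each positive point $(p,t)$ is the root of a contour whose marks are errors. If $(p,t)$ is an error, take the single step $(1,0)$. Otherwise step down to $(p,t-1)$, follow the contours of $(p,t-1)$ and $(p+1,t-1)$ to reach $(p+2,t-1)$, and step to $(p+1,t)$. Then erase loops.

(a) Take the contour of the leftmost point of $S$, discard the points of $S$ in the columns of its marks, and repeat. The chosen contours have their marks in disjoint sets of columns, and these columns cover $S$.

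(b) Take the contour of the latest point $(p,t)$ of $S$, and let $\ell$ be its number of marks. Discard the points of $S$ with times in $(t-\ell,t]$, of which there are at most $\ell$, and repeat. All marks chosen afterwards have times at most $t-\ell$, so no mark is shared.
\end{proof}

\subsection{A Lasota--Yorke estimate for one site}

The classical inequality of \cite{LY} reads
\begin{equation}\label{LY}
\|Ph\|\le\tfrac2\kappa\|h\|+D_0|h|_1 .
\end{equation}
To check the constants, note that $\|Ph\|\le\sum_i\|\one_{J_i}h/\tau'\|$. Let $v_i$ be the variation of $h$ inside $J_i$. The variation of $h/\tau'$ inside $J_i$ is at most $v_i/\kappa+|\tau''/(\tau')^2|_\infty\int_{J_i}|h|$. The two jumps at the ends add at most $(v_i+2|J_i|^{-1}\int_{J_i}|h|)/\kappa$.

Let $\delta$ be a parameter, and suppose that
\begin{equation}\label{delta}
\frac4\kappa\le\delta\le\frac12,\qquad
\rho:=\frac{D_0e}{\delta^2}\le1;\qquad\text{put }\ \Theta=\frac{2D_0}{\delta}.
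\end{equation}
Consider a single site $p$, with given reset times, started from the uniform distribution on $I_-$ or on $I_+$. Replace the signs of $\tilde x_{p+1}(0),\tilde x_{p+1}(1),\dots$ by an arbitrary fixed sequence $\omega$. For a sign history $s=(s(0),\dots,s(t))$, let $h_{s,\omega}$ be the unnormalized density of $x_p(t)$ on the event that $x_p(k)\in I_{s(k)}$ for all $k\le t$. The pair $(s,\omega)$ determines the times at which the site makes an error.

\begin{lemma}\label{site}
Prescribe $j\ge0$ times in $\{1,\dots,t\}$, and let $\sum'$ run over the histories $s$ that have errors at all these times. Then, for every $\omega$,
\[
{\sum}'\|h_{s,\omega}\|\le\Theta\,\delta^j,
\qquad
{\sum}'|h_{s,\omega}|_1\le\begin{cases}1&\text{if }j=0,\\ \rho\,\delta^j&\text{if }j\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
We follow $a=\sum|h|_1$ and $b=\sum\|h\|$ in time, summing over the histories that have made all the errors prescribed so far. Initially $(a,b)=(1,2)$. Each density $h$ is supported in one half of $I$, where the site moves by $\tau$ plus a constant. A time step therefore turns $h$ into a translate of $Ph$, which is then cut at $0$ according to the new sign.

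If the new time is not prescribed, both pieces are kept. If it is prescribed, at most the positive piece is kept, and a kept piece has mass at most $\int_{E_\epsilon}h\le e\|h\|/2$. By \eqref{bv} and \eqref{LY}, the new values satisfy
\[
\begin{array}{lll}
\text{reset:}& a'=a,& b'=2a,\\[2pt]
\text{unprescribed step:}\quad& a'=a,& b'\le\delta b+2D_0a,\\[2pt]
\text{prescribed step:}& a'\le\frac12eb,\quad& b'\le\frac12\delta b+D_0a .
\end{array}
\]
Let $N=\max\{a,b/\Theta\}$, which starts at $1$. The first two operations preserve $a$ and do not increase $N$. The third gives $a'\le\rho\delta N$ and $N'\le\delta N$. Both bounds follow.
\end{proof}

\subsection{The Peierls argument}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\delta=4/\kappa<1/27$ and put $\eta=\max\{\rho,\Theta/\theta_0\}$. Choose $\epsilon_0$ so that $\alpha_0<1/27$ and $\eta Z(\delta)\le\delta$ for $\epsilon<\epsilon_0$. This is possible because $\rho=O(\epsilon)$, and $\theta_0\ge2\delta/e$ if $e>0$. If $e=0$, the second condition is the threshold on $\theta_0$. In particular \eqref{delta} holds and $\theta_0\ge2$.

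Let $m^-$ be Lebesgue measure on $I_-^{\Z}$. We claim that
\begin{equation}\label{orbit}
T^tm^-\in\B(1,\alpha_0,\theta_0)\qquad\text{for all }t\ge0 .
\end{equation}
By \eqref{finite} it suffices to prove this for $\nu=T_V^t\one_{I_-^V}$, for every finite $V$.

Fix the sign histories $s=(s_p)_{p\in V}$ of all sites up to time $t$, each starting with $-$, and put $s_p\equiv-$ for $p\notin V$. The initial conditions with these histories form a product set, on which $T_V^t$ acts coordinatewise. Hence $\nu=\sum_s\bigotimes_ph_{s_p,s_{p+1}}$, and \eqref{slice} gives
\[
\theta_0^{-|\Omega|}\Var_\Omega(\one^+_\Lambda\nu)\le
\sum_{s:\ \Lambda\times\{t\}\text{ positive}}\ \prod_{p\in V}w_p,
\qquad
w_p=\begin{cases}\|h_{s_p,s_{p+1}}\|/\theta_0&\text{if }p\in\Omega,\\ |h_{s_p,s_{p+1}}|_1&\text{if }p\notin\Omega.\end{cases}
\]

Let $A\subseteq V\times\{1,\dots,t\}$ have $j_p$ points in column $p$. We sum $\prod_pw_p$ over all $s$ that have errors at every point of $A$, one column at a time from left to right. By Lemma \ref{site}, whatever $s_{p+1}$ is, the sum of $w_p$ over $s_p$ is at most $1$ if $j_p=0$, and at most $\eta\delta^{j_p}$ otherwise. If $A$ meets at least $|\Lambda|$ columns, the total is thus at most $\eta^{|\Lambda|}\delta^{|A|}$. There are no errors at time $0$, so Lemma \ref{contour}(a) and \eqref{count} yield
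\[
\theta_0^{-|\Omega|}\Var_\Omega(\one^+_\Lambda\nu)\le\eta^{|\Lambda|}\sum_F\delta^{|A(F)|}\le(\eta Z(\delta))^{|\Lambda|}\le\alpha_0^{|\Lambda|}.
\]
This proves \eqref{orbit}.

Let $\mu^-$ be a weak limit point of the averages $\frac1k\sum_{t<k}T^tm^-$. By \eqref{dom} with $W=V$, their marginals on $I^V$ have densities bounded by $\theta_0^{|V|}$. The convergence therefore extends to all bounded measurable local functions. Applying it to $\varphi\circ T$ shows that $\mu^-$ is invariant. Applying it to $\one^+_\Lambda\partial_\Omega\varphi$ shows that $\mu^-\in\B(1,\alpha_0,\theta_0)$. So $\mu^-$ is an SRB measure, and $\mu^-(x_0>0)\le\alpha_0<1=\mu^+(x_0>0)$.
\end{proof}

The same order of integration handles initial densities that are not products.

\begin{lemma}\label{peierls}
Let $\nu\in\B(K,\alpha,\theta)$ be a density on $I^V$, and suppose that $4/\kappa\le\delta\le1/30$, $\alpha\le\delta$ and $2\theta\rho\le1$. Let $\mathbb P$ be the finite measure describing the process with initial density $|\nu|$ and any fixed set of resets. If the points of a finite set $S\subset V\times\N$ have distinct times, then
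\[
\mathbb P(\text{all points of $S$ are positive})\le K(60\delta)^{|S|}.
\]
\end{lemma}

\begin{proof}
Let $A\subset V\times\N$ be finite. Put $\Lambda=\{p:(p,0)\in A\}$, let $j_p$ count the points $(p,t)\in A$ with $t\ge1$, and put $W=\{p:j_p\ge1\}$. Imposing the errors at time $0$ replaces $|\nu|$ by $|\one^+_\Lambda\nu|$. By \eqref{dom} and \eqref{class}, this density is at most $g(y)$, where $y=x_{V\setminus W}$ and $\int g\le K\alpha^{|\Lambda|}\theta^{|W|}$.

Fix $y$ and the reset values in the columns outside $W$. Now integrate over the initial value and the reset values of each column $p\in W$, from left to right. These variables do not affect the columns to the right of $p$, and those columns determine the sequence $\omega$ that drives $p$. By Lemma \ref{site}, applied to each half of $I$, the errors required in column $p$ contribute a factor of at most $2\rho\delta^{j_p}$. Therefore
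\[
\mathbb P(\text{all points of $A$ are errors})\le K\alpha^{|\Lambda|}\prod_{p\in W}2\theta\rho\,\delta^{j_p}\le K\delta^{|A|}.
\]
If $|A|\ge|S|$, then $\delta^{|A|}\le(30\delta)^{|S|}30^{-|A|}$. The claim follows from Lemma \ref{contour}(b) and \eqref{count}, since $Z(1/30)=2$.
\end{proof}

\section{Exponential convergence to equilibrium}\label{conv}

Fix a finite nonempty $V$ and an integer $n\ge2$. For $B\subseteq V$ let
\[
R_B\nu=\one_{I_-^B}(x_B)\int\nu\dif x_B
\]
be the operator that resets the sites of $B$. For $q\in B$ and a sign $s$, put $B'=\{p\in B:p<q\}$ and
\begin{equation}\label{Q}
Q^s_{B,q}\nu=(R_{B'}-R_{B'\cup\{q\}})\big(\one_{I_s}(x_q)\,\nu\big).
\end{equation}
Then $R_{\{q\}}Q^s_{B,q}=0$, and the sum of the $Q^s_{B,q}$ over $q\in B$ and $s=\pm$ telescopes to $1-R_B$. The variation $\Var_{\{p\}}R_B\nu$ is at most $2|\nu|_1$ for $p\in B$, and at most $\Var_{\{p\}}\nu$ otherwise. With \eqref{bv} and \eqref{slice}, this gives
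\begin{equation}\label{Qbound}
\|Q^s_{B,q}\nu\|\le4\|\nu\| .
\end{equation}

The equation $R_B\nu=0$ says that $\nu$ annihilates all functions independent of $x_B$. If $\varphi$ is independent of the sites in $[q-n,q]$, then $\varphi\circ T_V^n$ is independent of $x_q$. So $R_{\{q\}}\nu=0$ implies $R_{V\cap[q-n,q]}T_V^n\nu=0$. A density $\nu$ of integral zero satisfies $R_V\nu=0$, and we may telescope every $n$ steps, as in \cite{KL}:
\begin{equation}\label{expansion}
T_V^{nm}\nu=\sum T_V^nQ_m\cdots T_V^nQ_1\nu,\qquad Q_i=Q^{s_i}_{B_i,q_i}.
\end{equation}
Here $B_1=V$ and $B_{i+1}=V\cap[q_i-n,q_i]$, and the sum runs over all $q_i\in B_i$ and $s_i=\pm$. It has at most $|V|(2n+2)^m$ terms.

\subsection{Decoupling at a negative site}

\begin{lemma}\label{contract}
Suppose that $4/\kappa\le\delta\le1/2$ and $\epsilon\le\delta$, and put $M=3D_0$.
\begin{enumerate}
\item[(a)] $\|T_V\nu\|\le\delta\|\nu\|+D_0|\nu|_1$, and $\|T_V^k\nu\|\le M\|\nu\|$ for all $k\ge0$.
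\item[(b)] If $\nu$ vanishes on $\{x_q>0\}$ and $R_{\{q\}}\nu=0$, then
\[
\|T_V^n\nu\|\le\beta\|\nu\|,\qquad \beta=D_0c\,\varsigma^{n-1}+nM^2\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $p$ and the other coordinates $y$. As $x_p$ ranges over one half of $I$, the coordinate $(T_Vx)_p$ equals $\tau(x_p)$ plus a constant, and the other coordinates of $T_Vx$ do not vary. Testing against $\partial_p\varphi$ and using \eqref{LY}, \eqref{bv} and \eqref{slice}, we get
\[
\Var_{\{p\}}T_V\nu\le\sum_{s=\pm}\int\big\|P\big(\one_{I_s}\nu(\cdot,y)\big)\big\|\dif y\le\tfrac4\kappa\Var_{\{p\}}\nu+D_0|\nu|_1 .
\]
Iteration gives $\|T_V^k\nu\|\le\|\nu\|+2D_0|\nu|_1\le M\|\nu\|$. In the same way, $\|P^kh\|\le M\|h\|$.

(b) Put $k=n-1$. For $h$ supported in $I_-$, let $P_\epsilon h=\one_{I_-}\cdot(Ph)(\cdot-\epsilon)$. This is the transfer operator of $\tau+\epsilon$, with orbits killed when they leave $I_-$. It is an $L^1$ contraction, and $|(P_\epsilon-P)h|_1\le\epsilon\|Ph\|$ by \eqref{bv}. Writing $P_\epsilon^k-P^k=\sum_{i<k}P_\epsilon^{k-1-i}(P_\epsilon-P)P^i$, we obtain
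\begin{equation}\label{pert}
|P_\epsilon^kh-P^kh|_1\le kM\epsilon\|h\| .
\end{equation}
Let $G$ be the set of points of $I_-$ that survive $k$ steps. Taking $h=\one_{I_-}$ in \eqref{pert} shows that $|I_-\setminus G|\le2kM\epsilon$.

Now fix the coordinates $y$ other than $x_q$. The function $h=\nu(\cdot,y)$ is supported in $I_-$ and has integral zero. For $x_q\in G$, site $q$ follows $\tau+\epsilon$ and stays negative, so the other coordinates of $T_V^kx$ depend on $y$ alone. Splitting $\nu$ according to whether $x_q\in G$, and using \eqref{mix}, \eqref{pert} and \eqref{bv}, we find
\[
|T_V^k\nu|_1\le\int\Big(|P_\epsilon^kh|_1+|I_-\setminus G|\,|h|_\infty\Big)\dif y\le(c\,\varsigma^k+2kM\epsilon)\|\nu\| .
\]
By (a), $\|T_V^n\nu\|\le\delta M\|\nu\|+D_0|T_V^k\nu|_1\le\beta\|\nu\|$.
\end{proof}

\subsection{Summing the expansion}

Choose first $n$ large and then $\delta>0$ small, depending only on $D_0,c,\varsigma$, so that
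\begin{equation}\label{choice}
\max\{16M\beta,\ 240\,\delta\}\le(4n+4)^{-2}.
\end{equation}
This is possible because $n^2\varsigma^n\to0$.

\begin{theorem}\label{main}
Suppose that $\max\{4/\kappa,\epsilon,\alpha\}\le\delta$ and $2D_0\theta e\le\delta^2$. Then every density $\nu\in\B(K,\alpha,\theta)$ on $I^V$ with integral zero satisfies
\[
|T_V^t\nu|_1\le K\theta\,|V|\,2^{-\lfloor t/n\rfloor}.
\]
\end{theorem}

\begin{proof}
Since $T_V$ contracts $L^1$ and $|\nu|_1\le K$, we may take $t=nm$ with $m\ge1$. It suffices to show that each term of \eqref{expansion} has $L^1$ norm at most $K\theta(4n+4)^{-m}$.

Suppose first that at least $m/2$ of the signs $s_i$ are $-$. By \eqref{Qbound} and Lemma \ref{contract}, the factor $T_V^nQ_i$ multiplies $\|\cdot\|$ by at most $4\beta$ if $s_i=-$, and by at most $4M$ if $s_i=+$. Since $\beta\le M$ and $\|\nu\|\le K\theta$, the term has norm at most $K\theta(16M\beta)^{m/2}$.

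Otherwise the set $S=\{(q_i,(i-1)n):s_i=+\}$ has more than $m/2$ points, all with distinct times. Expand the difference \eqref{Q} in every $Q_i$. Up to sign, each of the $2^m$ resulting products is a positive operator. At time $(i-1)n$ it restricts to $x_{q_i}\in I_{s_i}$ and then resets a fixed set of sites, and between these times it applies $T_V^n$. The $L^1$ norm of its value on $\nu$ is at most the mass of its value on $|\nu|$. That mass is at most $\mathbb P(\text{all points of $S$ are positive})$, for the corresponding set of resets. By Lemma \ref{peierls}, the term has norm at most $2^mK(60\delta)^{m/2}=K(240\delta)^{m/2}$.

In both cases \eqref{choice} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\kappa_1=16D_0/\delta^2$, which exceeds $108$, and let $\kappa>\kappa_1$. Since $\alpha_0\to4/\kappa$, there is a positive $\epsilon_1<\min\{\epsilon_0,\delta\}$ such that $4D_0\alpha_0\le\delta^2$ for $\epsilon\le\epsilon_1$. As $\theta_0e\le2\alpha_0$, the hypotheses of Theorem \ref{main} then hold with $\alpha=3\alpha_0$ and $\theta=\theta_0$.

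The measure $\nu=\mu-\mu(1)\mu^-$ has mass zero. It lies in $\B(2K,3\alpha_0,\theta_0)$, by Theorem \ref{thm1} and because $|\mu(1)|\le K$. Apply Theorem \ref{main} to its marginal on $V=\Lambda+\{0,\dots,t\}$. By \eqref{finite},
\[
|\nu(\varphi\circ T^t)|\le2K\theta_0\,(t+1)\,|\Lambda|\,2^{-\lfloor t/n\rfloor}|\varphi|_\infty .
\]
Since $\mu^-$ is invariant, the theorem follows with $\sigma=2^{-1/(2n)}$.
\end{proof}

\section{Exponential Decay of Correlations}

Both propositions are deduced from Theorem \ref{thm2} as in \cite{dM}.

\begin{proof}[Proof of Proposition \ref{space}]
We may assume that $t=\operatorname{dist}(\Lambda,\Omega)-1\ge0$. The functions $\varphi\circ T^t$ and $\psi\circ T^t$ depend on disjoint sets of coordinates. Hence $\mu_t=T^tm^-$ satisfies $\mu_t(\varphi\psi)=\mu_t(\varphi)\mu_t(\psi)$. By \eqref{orbit}, Theorem \ref{thm2} applies to $m^-$. Replacing $\mu_t$ by $\mu^-$ in the three integrals therefore costs at most $2C|\Lambda\cup\Omega|\sigma^t|\varphi|_\infty|\psi|_\infty$.
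\end{proof}

\begin{proof}[Proof of Proposition \ref{time}]
For a smooth local $f$, the product rule gives
\[
\psi\,\partial_\Omega f=\sum_{U\subseteq\Omega\cap\Lambda}(-1)^{|U|}\,\partial_{\Omega\setminus U}(f\,\partial_U\psi).
\]
Together with Theorem \ref{thm1}, this shows that $\psi\mu^-\in\B(K,3\alpha_0,\theta_0)$ with $K=\sum_{U\subseteq\Lambda}|\partial_U\psi|_\infty$. Now apply Theorem \ref{thm2} to $\mu=\psi\mu^-$.
\end{proof}

\end{document}
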